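\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cp}{\mathbb{C}\mathrm{P}}
\newcommand{\rp}{\mathbb{R}\mathrm{P}}
\newcommand{\hz}{\mathrm{HZ}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{A spherical oscillator and the Hofer--Zehnder capacity\\
of disk tangent bundles of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The main theorem of a paper by Bimmermann and Maier states that the unit disk
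tangent bundle of the round lens space $L(p;1)$ has Hofer--Zehnder capacity
$2\pi$ for all odd $p$. This statement is false for every odd $p\geq 3$, because
it contradicts an upper bound of Irie, which we reprove. We show that for every
$p\geq1$ the capacity is $\min\{2\pi,4\pi/p\}$ and equals the Gromov width. We
also give a short proof that the value $2\pi$ is correct for all $p$ if only
contractible orbits are counted. The lower bound comes from a harmonic oscillator
on the hemisphere and uses neither magnetic flows nor billiards.
\end{abstract}

\section{Introduction}

Gromov's non-squeezing theorem shows that volume is not the only obstruction to
symplectic embeddings. Symplectic capacities measure the other obstructions. They
are monotone under embeddings of codimension zero, scale linearly with the
symplectic form, and take the value $\pi$ on the unit ball and the unit cylinder.
A basic problem is to decide where different capacities agree. We consider two of
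them.

The \emph{Gromov width} $c_G(M,\omega)$ is the supremum of the numbers $\pi r^2$
for which the standard ball of radius $r$ and dimension $\dim M$ embeds
symplectically into $M$. The \emph{Hofer--Zehnder capacity} \cite{HZ94} is
\[
c_{\hz}(M,\omega):=\sup\{\max F \mid F\colon M\to[0,\infty)
\text{ smooth and admissible}\}.
\]
Here $F$ is \emph{admissible} if
\begin{itemize}
\item[(1)] it has compact support in $M\setminus\partial M$,
\item[(2)] it equals $\max F$ on a non-empty open set,
\item[(3)] its Hamiltonian flow has no non-constant periodic orbit of period
$T\leq1$.
\end{itemize}
The substitution $H=\max F-F$ turns this into the definition used in \cite{BM}.
One always has $c_G\leq c_{\hz}$. If (3) is imposed only on orbits
$\R/T\Z\to M$ that are contractible in $M$, one obtains the
\emph{$\pi_1$-sensitive} capacity $c^\circ_{\hz}\geq c_{\hz}$.

For a Riemannian manifold $(N,g)$ we write $D_rN:=\{(x,v)\in TN\mid |v|<r\}$. We
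identify $TN$ with $T^*N$ by the metric, denote the canonical one-form by
$\lambda$, and use the symplectic form $\omega=\dd\lambda$. The flow $\phi_H^t$ of
a Hamiltonian $H$ is generated by the vector field with
$\omega(X_H,\cdot)=-\dd H$. The Hofer--Zehnder capacity of $D_1N$ has been computed
for projective spaces \cite{Bim23}, flat tori \cite{BBZ}, some further symmetric
spaces \cite{Bim25} and two-dimensional ellipsoids \cite{BS}.

Let $S^3\subset\C^2$ be the unit sphere and let $j=\operatorname{diag}(i,-i)$. For
$p\geq1$ the lens space
\[
L(p;1):=S^3/\Z_p,\qquad \Z_p \text{ generated by } x\mapsto e^{2\pi j/p}x,
\]
inherits the round metric. Its shortest closed geodesics have length $l=2\pi/p$.
Bimmermann and Maier state in \cite[Thm.~1.3]{BM} that
\begin{equation}\label{claim}
c_{\hz}(D_1L(p;1),\dd\lambda)=pl=2\pi\qquad\text{for all odd }p.
\end{equation}
\emph{This formula is false for every odd $p\geq3$, so it cannot be proved as
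stated.} The correct formula is as follows.

\begin{theorem}\label{thm}
For every $p\geq1$,
\[
c_G(D_1L(p;1),\dd\lambda)=c_{\hz}(D_1L(p;1),\dd\lambda)=
\begin{cases}
l=2\pi & \text{if } p=1,\\
2l=4\pi/p & \text{if } p\geq2.
\end{cases}
\]
\end{theorem}

In particular, these disk bundles do not separate the Gromov width from the
Hofer--Zehnder capacity. They therefore do not provide the examples asserted in
\cite[Cor.~1.4]{BM}. Formula \eqref{claim} does become true, with no condition on
the parity of $p$, once non-contractible orbits are ignored.

\begin{theorem}\label{thm contractible}
For every $p\geq1$ we have $c^\circ_{\hz}(D_1L(p;1),\dd\lambda)=pl=2\pi$.
\end{theorem}

The upper bound $4\pi/p$ in Theorem~\ref{thm} is not new. It is a special case of
a result of Irie \cite{Irie} from 2011 on circle actions with non-contractible
orbits. The conflict with \eqref{claim} seems to have gone unnoticed, and
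\eqref{claim} is still quoted in \cite{BS}. Since Irie's note is a preprint and
the matter is decisive here, we include his argument in the case we need. The
upper bound $2\pi$ proved in \cite{BM} is correct, and the cases $p=1,2$ of
Theorem~\ref{thm} are known \cite{BM,Bim23,Bim25}. Our contributions are the sharp
lower bound for $p\geq3$, a shorter route to the upper bound $2\pi$, and an
explicit orbit which shows where the lower bound of \cite{BM} fails.

Several ideas in the lower bound come from earlier work. Bimmermann \cite{Bim23}
treats $\rp^n$ by billiards on a hemisphere. We replace the billiard by Higgs's
oscillator \cite{Higgs}, whose orbits can be written down. Ferreira and Ramos
\cite{FR} showed that the disk bundle of a two-dimensional hemisphere is a
symplectic ball, and large balls in $D_1S^n$ and $D_1\rp^n$ appear in
\cite[\S6]{KS}. Bro\'ci\'c \cite{Bro} transplants balls from a flat model by means
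of normal coordinates. We do the same with a spherical model, and this makes the
bound sharp.

\medskip
\noindent\textbf{Outline:}
Section~\ref{lower} is elementary. It embeds balls of any capacity less than $4r$
into the disk bundle of a spherical cap of radius $r\leq\pi/2$.
Section~\ref{upper} proves the upper bounds from two general published results,
both stated there. The first is the existence of an action selector, which handles
$p\geq2$. The second is the Hofer--Viterbo bound for products with $\cp^1$, which
is needed only for $p=1$ and for Theorem~\ref{thm contractible}.
Section~\ref{further} discusses other lens spaces. Appendix~\ref{orbit} exhibits
the orbit missed in \cite{BM}. No result of \cite{BM} is used in the proofs.

\section{Lower bound: an oscillator on the hemisphere}\label{lower}

Write points of $\R^4$ as $x=(x_0,q)\in\R\times\R^3$. Let $e_0=(1,0)$ and
$S^3_+:=\{x\in S^3\mid x_0>0\}$. The construction has three steps.
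\begin{enumerate}
\item We find a Hamiltonian on $TS^3_+$ whose non-constant orbits all have period
one.
\item We show that its sublevel sets are symplectic balls.
\item We shrink the hemisphere until it fits into the lens space.
\end{enumerate}

\noindent\textbf{Step 1: The oscillator}\\
Fix $0<\eps<1$ and define on $TS^3_+$
\[
E(x,v):=\frac12\Big(|v|^2+\frac{\eps^2}{x_0^2}\Big),\qquad
H:=2\pi\big(\sqrt{2E}-\eps\big).
\]

\begin{Lemma}\label{oscillator}
The function $H\colon TS^3_+\to[0,\infty)$ is smooth and proper. The point
$o:=(e_0,0)$ is its only zero and its only critical point. Every other point lies
on an orbit of minimal period one.
\end{Lemma}

\begin{proof}
The first two assertions are clear from the formula. The gradient of $x_0$ on
$S^3$ is $e_0-x_0x$. Hence the flow of $E$ is given by Newton's equation
\[
\ddot x=-|\dot x|^2x+\frac{\eps^2}{x_0^3}(e_0-x_0x)
=-2E\,x+\frac{\eps^2}{x_0^3}\,e_0 .
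\]
Its last three components read $\ddot q=-2Eq$, and $E$ is constant along orbits.
Since $(q,\dot q)$ are global coordinates on $TS^3_+$, every non-constant orbit of
$E$ has minimal period $2\pi/\sqrt{2E}$. The claim follows from
$X_H=(2\pi/\sqrt{2E})\,X_E$.
\end{proof}

\noindent\textbf{Step 2: From the circle action to a ball}\\
Let $\langle\cdot,\cdot\rangle$ be the real inner product on $\C^n$, and put
$\lambda_0:=\frac12\langle iz,\dd z\rangle$ and $\omega_0:=\dd\lambda_0$. The next
lemma is an instance of a theorem of Karshon and Tolman \cite{KT}. In our
situation it has a short direct proof.

\begin{Lemma}\label{ball}
There is a symplectomorphism $\Psi\colon(\C^3,\omega_0)\to(TS^3_+,\omega)$ with
$H\circ\Psi=\pi|z|^2$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{oscillator}, $H$ generates an action of $\R/\Z$. The quadratic part
of $H$ at $o$ is $\pi(\eps|q|^2+|\dot q|^2/\eps)$, which equals $\pi|z|^2$ in
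suitable linear symplectic coordinates. The equivariant Darboux theorem thus gives
a symplectic embedding $\psi$ of a small ball around $0\in\C^3$ with $\psi(0)=o$
and $H\circ\psi=\pi|z|^2$.

Near $o$ the form $\lambda-\psi_*\lambda_0$ is exact. Subtracting from $\lambda$
the differential of a cut-off primitive, we get a primitive of $\omega$ that
equals $\psi_*\lambda_0$ near $o$. Its average $\beta$ over the circle action has
the same two properties and is invariant. By Cartan's formula,
$0=\dd(\beta(X_H))-\dd H$. Evaluating at $o$ gives $\beta(X_H)=H$.

Define $Y$ by $\omega(Y,\cdot)=\beta$. Then $\dd H(Y)=\omega(Y,X_H)=H$. So the
flow $\rho^t$ of $Y$ satisfies
\[
(\rho^t)^*\omega=e^t\omega,\qquad H\circ\rho^t=e^tH .
\]
As $H$ is proper, this flow is complete, and every trajectory tends to $o$ as
$t\to-\infty$. Near $o$ we have $Y=\psi_*(z/2)$. Therefore
\[
\Psi(z):=\rho^t\big(\psi(e^{-t/2}z)\big)
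\]
does not depend on $t$ once $t$ is large. On each ball in $\C^3$ this formula
defines a symplectic embedding with $H\circ\Psi=\pi|z|^2$. The map $\Psi$ is
surjective because every trajectory of $Y$ enters the chart in backward time.
\end{proof}

If $H<2\pi(1-\eps)$, then $|v|\leq\sqrt{2E}<1$. So $D_1S^3_+$ contains a ball of
capacity $2\pi(1-\eps)$, and letting $\eps\to0$ gives
\begin{equation}\label{hemisphere}
c_G(D_1S^3_+,\dd\lambda)\geq2\pi .
\end{equation}

\noindent\textbf{Step 3: Shrinking the hemisphere}\\
Let $B_r\subset S^3$ be the open geodesic ball of radius $r$ around $e_0$.

\begin{Proposition}\label{cap}
For $0<r\leq\pi/2$ we have $c_G(D_1B_r,\dd\lambda)\geq4r$.
\end{Proposition}

\begin{proof}
Put $k:=\pi/(2r)\geq1$ and consider the diffeomorphism
\[
f\colon B_r\to S^3_+,\qquad f(\exp_{e_0}\xi):=\exp_{e_0}(k\xi).
\]
In geodesic polar coordinates it stretches radial vectors by $k$. At distance
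$\theta$ from $e_0$ it stretches the orthogonal directions by
$\sin(k\theta)/\sin\theta$, which is at most $k$ because the sine is concave on
$[0,\pi/2]$. Hence $\|\dd f\|\leq k$. The cotangent lift
$(f(x),\eta)\mapsto(x,\dd f_x^*\eta)$ is therefore a symplectic embedding of
$D_{1/k}S^3_+$ into $D_1B_r$. By fibrewise scaling and \eqref{hemisphere}, the
Gromov width of $D_{1/k}S^3_+$ is at least $2\pi/k=4r$.
\end{proof}

\begin{Corollary}\label{lower bound}
For every $p\geq1$ we have $c_G(D_1L(p;1),\dd\lambda)\geq\min\{2\pi,4\pi/p\}$.
\end{Corollary}

\begin{proof}
For $x\in S^3$ we have $\langle x,e^{jt}x\rangle=\cos t$. So distinct points of a
$\Z_p$-orbit are at distance at least $2\pi/p$. For $r=\min\{\pi/2,\pi/p\}$ the
projection $B_r\to L(p;1)$ is thus an injective local isometry. It induces a
symplectic embedding $D_1B_r\hookrightarrow D_1L(p;1)$, and
Proposition~\ref{cap} applies.
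\end{proof}

\begin{Remark}
Step 2 is needed only for the Gromov width. For the Hofer--Zehnder capacity one
can use Lemma~\ref{oscillator} directly, by composing $H$ with a decreasing
cut-off function of slope greater than $-1$.
\end{Remark}

\section{Upper bound: circle actions and the capacity of
\texorpdfstring{$(D_1S^3,\dd\lambda)$}{the disk bundle of the 3-sphere}}
\label{upper}

\noindent\textbf{The case $p\geq2$}\\
Let $M$ be a closed disk bundle over a closed connected Riemannian manifold. Let
$\mathcal H$ be the space of smooth functions on $[0,1]\times M$ with compact
support in $[0,1]\times(M\setminus\partial M)$. For $G,K\in\mathcal H$ the path
$\phi_G^t\circ\phi_K^t$ is generated by
\[
(G\#K)_t:=G_t+K_t\circ(\phi_G^t)^{-1}.
\]
Put $E^+(K):=\int_0^1\max K_t\,\dd t$. Let $\Sigma(K)$ be the set of actions
$\int_0^1K_t(\gamma(t))\,\dd t-\int_\gamma\lambda$ of the \emph{contractible}
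one-periodic orbits $\gamma$ of $K$.

We use the following standard result of Frauenfelder and Schlenk \cite{FS}, which
builds on work of Schwarz \cite{Sch}. For this formulation see \cite[\S1.1]{FGS},
together with the remarks in \cite[\S1.2]{FGS} for property (d).

\begin{theorem}[Action selector]\label{selector}
Each set $\Sigma(K)$ has measure zero. There is a $C^0$-continuous map
$\sigma\colon\mathcal H\to\R$ such that, for all $G,K\in\mathcal H$,
\begin{itemize}
\item[(a)] $\sigma(K)\in\Sigma(K)$,
\item[(b)] $\sigma(K)\leq E^+(K)$,
\item[(c)] $\sigma(G\#K)\leq\sigma(G)+E^+(K)$,
\item[(d)] $\sigma(F)=\max F$ for every admissible function $F$ on $M$.
\end{itemize}
\end{theorem}

The following statement and the idea of its proof are due to Irie \cite{Irie}.

\begin{Proposition}\label{irie}
Let $\R/\Z$ act by isometries on a closed connected Riemannian manifold $N$, with
generating vector field $Z$. If the orbits are non-contractible and $|Z|\leq\ell$,
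then $c_{\hz}(D_1N,\dd\lambda)\leq2\ell$.
\end{Proposition}

\begin{proof}
Fix $\eps>0$ and let $M$ be the closure of $D_{1+\eps}N$. The lift of the action
to $TN$ preserves $|v|$ and is generated by $g(v,Z(x))$. Choose a smooth function
$\chi\colon[0,1+\eps]\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes near
$1+\eps$. Set
\[
K(x,v):=\chi(|v|)\,g(v,Z(x)).
\]
Then $|K|\leq(1+\eps)\ell$, and on $D_1N$ the flow of $K$ is the circle action.

Let $F$ be admissible on $D_1N$ and extend it by zero to $M$. For $s\in[0,1]$ the
Hamiltonian $G_s:=(sF)\#K$ has the flow $\phi_F^{st}\circ\phi_K^t$. This flow
preserves $D_1N$ and its complement, and on the complement $G_s=K$.

We claim that $G_s$ has no contractible one-periodic orbit in $D_1N$. Suppose a
one-periodic orbit starts at $z\in D_1N$. Since $\phi_K^1(z)=z$, we get
$\phi_F^s(z)=z$. Since $F$ is admissible and $s\leq1$, it follows that
$\phi_F^\tau(z)=z$ for all $\tau\in[0,s]$. Thus
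\[
t\mapsto\phi_F^{\tau t}\big(\phi_K^t(z)\big),\qquad 0\leq\tau\leq s,
\]
is a homotopy of closed loops. It joins an orbit of the circle action to the given
orbit, which is therefore non-contractible in $M\simeq N$.

Consequently $\Sigma(G_s)=\Sigma(K)$ for all $s\in[0,1]$. By (a), the continuous
function $s\mapsto\sigma(G_s)$ takes values in a set of measure zero, so it is
constant. This gives $\sigma(F\#K)=\sigma(K)$. Since $K$ is invariant under its
own flow, we have $F=(F\#K)\#(-K)$. Now (d), (c) and (b) yield
\[
\max F=\sigma(F)\leq\sigma(K)+\max(-K)\leq\max K-\min K\leq2(1+\eps)\ell .
\]
Let $\eps\to0$.
\end{proof}

\begin{Corollary}\label{upper lens}
For $p\geq2$ we have $c_{\hz}(D_1L(p;1),\dd\lambda)\leq4\pi/p$.
\end{Corollary}

\begin{proof}
The formula $t\cdot[x]:=[e^{2\pi jt/p}x]$ defines an isometric action of $\R/\Z$
on $L(p;1)$ with $|Z|=2\pi/p$. The orbit of $[x]$ lifts to a path from $x$ to
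$e^{2\pi j/p}x\neq x$, so it is non-contractible.
\end{proof}

This corollary alone disproves \eqref{claim} for $p\geq3$.

\medskip
\noindent\textbf{The case $p=1$}\\
In \cite{BM} the bundle $D_1S^3$ is compactified to a quadric, whose cohomology
and Gromov--Witten invariants then have to be determined. We avoid this by
embedding $D_1S^3$ into a product with $\cp^1$. We then apply the bound of Hofer
and Viterbo \cite{HV}, in the form obtained by combining inequality (1.7) of
\cite[Prop.~1.7]{Lu} with formula (1.22) of \cite[Thm.~1.17]{Lu}.

\begin{theorem}[Hofer--Viterbo, Lu]\label{HVL}
Let $V$ be a closed connected symplectic manifold of positive dimension. Give
$\cp^1$ a positive or negative multiple of the Fubini--Study form, of total area
$a>0$. Let $W\subset V\times\cp^1$ be a compact submanifold of codimension zero
with connected boundary. If the rational homology class $[V\times\mathrm{pt}]$ is
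represented by a cycle disjoint from $W$, then $c_{\hz}(W)\leq a$.
\end{theorem}

View $\cp^1$ as the quotient of the sphere $\{|w|^2=2\}\subset\C^2$ by the Hopf
action. Then $\omega_0$ descends to a Fubini--Study form $\omega_{\mathrm{FS}}$ of
area $2\pi$. The next lemma gives an explicit Weinstein neighborhood of the
Lagrangian sphere of Audin, Lalonde and Polterovich \cite{ALP}. A small
neighborhood of this sphere is used in \cite{KZ}.

\begin{Lemma}\label{embedding}
There is a symplectic embedding with bounded image
\[
\iota\colon(D_1S^3,\dd\lambda)\hookrightarrow
\big(\C^2\times\cp^1,\ \omega_0\oplus(-\omega_{\mathrm{FS}})\big).
\]
\end{Lemma}

\begin{proof}
For $(x,v)\in D_1S^3\subset\C^2\times\C^2$ put $b:=2-\langle x,iv\rangle$. Then
$|v|<1<b<3$. Define a smooth function $s>0$ by
$2s^2=b+\sqrt{b^2-|v|^2}$, and set
\[
Q:=sx,\qquad P:=\frac{v}{2s},\qquad z:=Q-iP,\qquad w:=Q+iP .
\]
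The numbers $|Q|^2>|P|^2$ are the two roots of $t^2-bt+|v|^2/4$, so their sum is
$b$. Hence
\[
|w|^2=b+\langle x,iv\rangle=2,\qquad |z|^2=2b-2<4 .
\]
We may therefore define $\iota(x,v):=(z,[w])$, and its image is bounded.

Using $\langle Q,P\rangle=0$ and $\langle v,x\rangle=0$, we compute
\[
z^*\lambda_0-w^*\lambda_0=\langle P,\dd Q\rangle-\langle Q,\dd P\rangle
=2\langle P,\dd Q\rangle=\langle v,\dd x\rangle=\lambda .
\]
So $\iota$ is symplectic, and thus a local diffeomorphism.

It remains to prove injectivity. We have $\langle z,w\rangle=|Q|^2-|P|^2>0$ and
$\langle z,iw\rangle=-2\langle Q,P\rangle=0$. Hence $w$ is the unique point of its
Hopf circle whose Hermitian product with $z$ is real and positive. So $(z,[w])$
determines $w$, then $Q$ and $P$, and finally $s=|Q|$, $x$ and $v$.
\end{proof}

\begin{Proposition}\label{upper sphere}
We have $c_{\hz}(D_1S^3,\dd\lambda)\leq2\pi$.
\end{Proposition}

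\begin{proof}
By Lemma~\ref{embedding} we may regard $\iota$ as an embedding into
$X:=T^4\times\cp^1$, where $T^4$ is a large standard symplectic torus. For
$0<r<1$ let $W\subset X$ be the image of the closure of $D_rS^3$. Its boundary is
connected, and duality gives
\[
H_4(X,X\setminus W;\Q)\cong H^2(W;\Q)\cong H^2(S^3;\Q)=0 .
\]
So every class in $H_4(X;\Q)$, in particular $[T^4\times\mathrm{pt}]$, is
represented in $X\setminus W$. Theorem~\ref{HVL} gives $c_{\hz}(W)\leq2\pi$. The
claim follows because every admissible function on $D_1S^3$ is supported in some
$D_rS^3$ with $r<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Corollary~\ref{lower bound} bounds $c_G$ from below by the stated value.
Corollary~\ref{upper lens} and Proposition~\ref{upper sphere} bound $c_{\hz}$ from
above by the same value. Finally, $c_G\leq c_{\hz}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm contractible}]
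The manifold $D_1S^3$ is the universal cover of $D_1L(p;1)$, and the cover is
finite. The contractible periodic orbits of a function $F$ on $D_1L(p;1)$ are
exactly the projections of the periodic orbits of its lift. So $F$ competes in the
definition of $c^\circ_{\hz}$ if and only if its lift is admissible.
Proposition~\ref{upper sphere} now gives $c^\circ_{\hz}\leq2\pi$.

For the opposite inequality take $F=f(|v|)$. Here $f\colon[0,1]\to[0,\infty)$ is
smooth, constant near $0$, zero near $1$, and satisfies $-2\pi<f'\leq0$. The
non-constant orbits of the lift of $F$ run along great circles at speed less than
$2\pi$, so their periods exceed one. We can choose $f$ with $f(0)$ arbitrarily
close to $2\pi$.
\end{proof}

\section{Further directions}\label{further}

The proofs of Corollaries~\ref{lower bound} and~\ref{upper lens} do not depend on
the dimension. They use only that $j$ is an orthogonal complex structure. So for
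$n\geq1$ and $p\geq2$, with $\Z_p$ acting on $S^{2n+1}\subset\C^{n+1}$ by scalars,
we obtain
\[
c_G\big(D_1(S^{2n+1}/\Z_p),\dd\lambda\big)
=c_{\hz}\big(D_1(S^{2n+1}/\Z_p),\dd\lambda\big)=\frac{4\pi}{p}.
\]
For odd $p\geq3$ this disproves \cite[Conj.~4.3]{BM}.

Next let $p\geq3$, let $q$ be coprime to $p$, and let $L(p;q)$ be the quotient of
$S^3$ by the group generated by
$\operatorname{diag}(e^{2\pi i/p},e^{2\pi iq/p})$. Take integers $a,b$ with
$b\equiv qa$ and $a\not\equiv0$ modulo $p$. The matrices
$\operatorname{diag}(e^{2\pi iat/p},e^{2\pi ibt/p})$ define an isometric action of
$\R/\Z$ on $L(p;q)$ with non-contractible orbits. Proposition~\ref{irie} gives
\begin{equation}\label{general}
c_{\hz}(D_1L(p;q),\dd\lambda)\leq\frac{4\pi}{p}\max\{|a|,|b|\}.
\end{equation}
We can take $a=1$ and $|b|<p/2$. So the capacity is strictly smaller than the
value $2\pi$ predicted in \cite[Conj.~4.2]{BM}.

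\begin{Question}
Is \eqref{general} an equality for the best choice of $(a,b)$, for every lens
space $L(p;q)$ with $p\geq3$?
\end{Question}

\appendix
\section{A fast orbit of the magnetic billiard}\label{orbit}

This appendix is not needed for the proofs above. It shows that the period bounds
in \cite[Cor.~2.10 and Prop.~2.11]{BM} fail for $p\geq3$.

Use the coordinates
$(z_1,z_2)=(e^{i\varphi_1}\sin\theta,\,e^{i\varphi_2}\cos\theta)$ with
$0<\theta<\pi/2$. The system studied in \cite[App.~A]{BM} has the Lagrangian
\[
\mathcal L=\tfrac12\big(\dot\theta^2+\dot\varphi_1^2\sin^2\theta
+\dot\varphi_2^2\cos^2\theta\big)
+\eps\big(\dot\varphi_1\sin^2\theta+\dot\varphi_2\cos^2\theta\big)-V_\eps(\theta).
\]
Here $\eps>0$ is small. The potential $V_\eps\geq0$ vanishes at $\pi/4$ and tends
to infinity at both ends of $(0,\pi/2)$.

\begin{Proposition}
For every such potential the system has a solution of the form
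$t\mapsto e^{jt/2}x$ with energy in $[\frac18,\frac18+\frac\eps2]$.
\end{Proposition}

\begin{proof}
Consider the curve $\theta=\theta_0$, $\varphi_1=t/2$, $\varphi_2=-t/2$. The
momenta conjugate to $\varphi_1$ and $\varphi_2$ are constant along it, so the
corresponding two Euler--Lagrange equations hold. For these velocities,
\[
\mathcal L=\tfrac18-U(\theta),\qquad
U(\theta):=V_\eps(\theta)+\tfrac\eps2\cos2\theta .
\]
The remaining equation is therefore $U'(\theta_0)=0$. Since $U$ tends to infinity
at both ends, we can take $\theta_0$ to be a global minimum point. Then
$U(\theta_0)\leq U(\pi/4)=0$, so $V_\eps(\theta_0)\leq\eps/2$. The energy of the
solution is $\frac18+V_\eps(\theta_0)$.
\end{proof}

This solution has speed $1/2$ and closes up in $L(p;1)$ after time $4\pi/p$. By
contrast, \cite[Cor.~2.10]{BM} asserts a period of at least $4\pi-o(1)$ as
$\eps\to0$. At this energy, the Hamiltonian of \cite[Prop.~2.11]{BM} is
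$2\pi\sqrt{|v|^2+2V_\eps}$. For it the orbit has period at most
$\sqrt{1+4\eps}/p$, instead of at least $1-o(1)$.

Note that $V_\eps'(\theta_0)=\eps\sin2\theta_0\neq0$. So the orbit stays for all
time in the region where the potential is positive, and there the repulsive force
balances the Lorentz force. The argument in \cite{BM} assumes that every orbit
leaves this region, and so it misses this one.

\end{document}
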